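# Limits of Converse Symmetry Breaking in Network Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Identically coupled oscillators can synchronize better when they are made different from one another. This effect, known as converse symmetry breaking, has been confirmed in experiments and in power-grid models, but its possible size has remained unknown. Here we determine its order for networks of $n$ reciprocally coupled second-order oscillators. We prove two sets of results. (i) The largest factor by which breaking symmetry can raise the optimal synchronization rate is of order $n$. It never exceeds $4n/\pi$, it can exceed $n/4$ in swing-equation networks with one interchangeable pair of generators, and it is asymptotic to $n/2\pi$ on a uniform ring with velocity coupling. (ii) In every fully symmetric swing network, identical critically damped oscillators form a strict local optimum. On a ring, this optimum is nevertheless surpassed by a factor that diverges with $n$.

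## 1. INTRODUCTION

Synchronization is a symmetric state, and a designer who wants to stabilize it would naturally give equal parameters to equivalent nodes. One of the counterintuitive effects reviewed by Motter and Timme [1] is that this choice can be wrong. In *converse symmetry breaking* [2], the symmetric state is best stabilized by an asymmetric system. The review points to power generators as an application and closes by asking for the limits of the phenomena it surveys.

Later work has shown that the effect is both real and common. It was observed in an experiment with three generators [3]. In a four-generator model with one interchangeable pair, unequal damping raises the optimal rate from 2.40 to 2.97, whereas no improvement was found in a fully symmetric variant [4]. That study leaves the dependence on network size as an open question. The recent general theory of Reference [5] identifies nonconvexity as a necessary condition and shows that the homogeneous optimum is a saddle in a broad class of *directed* circulant networks. To our knowledge, it has not been established how large the effect can be, or even whether it is bounded when the coupling is reciprocal.

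We address this question for the system

$$
m_i\ddot\phi_i+b_i\dot\phi_i=-\sum_j K_{ij}\big[\sin(\phi_i-\phi_j)+\gamma(\dot\phi_i-\dot\phi_j)\big],\qquad i=1,\dots,n, \tag{1}
$$

where $K_{ij}=K_{ji}\ge0$ defines a connected network with $n\ge2$. For $\gamma=0$ this is the swing equation, and $\gamma>0$ adds velocity coupling. The in-phase state exists for all parameter values, and its stability is governed by

$$
Q(s)=s^2M+s(B+\gamma L)+L, \tag{2}
$$

where $M=\operatorname{diag}(m_i)$, $B=\operatorname{diag}(b_i)$, and $L$ is the Laplacian of $K$. One zero of $\det Q$ is $s=0$, reflecting global phase shifts. We call the other $2n-1$ zeros $s_j$ the *exponents*, and $\alpha=-\max_j\operatorname{Re}s_j$ the *synchronization rate*, which is the stability measure used in References [3–5].

Each oscillator has a built-in inertia $m_i^0>0$, collected in the diagonal matrix $M_0$. An *assignment* is any choice of $m_i\ge m_i^0$ and $b_i\ge0$, so inertia can be added but not removed. It is *symmetric* if it is invariant under all node permutations that preserve $K$ and $M_0$. With $\alpha_{\rm opt}$ and $\alpha_{\rm sym}$ denoting the suprema of $\alpha$ over all assignments and over symmetric ones, the *gain* is

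$$
G=\alpha_{\rm opt}/\alpha_{\rm sym}.
$$

We write $\omega^2$ for the smallest nonzero eigenvalue of $M_0^{-1}L$ and assume $\gamma\omega\le1$, which always holds for the swing equation. A network is *fully symmetric* if it is vertex-transitive and $M_0=I$. The *ring* is the $n$-cycle with unit couplings and $M_0=I$, for which $\omega=2\sin(\pi/n)$.

The first part of the article shows that the largest possible gain is of order $n$. The second part shows that, in fully symmetric swing networks, small changes never help even though the gain can be arbitrarily large.

Several ingredients come from other fields. The damping profile $2/x$ is due to Castro and Cox [6], who used it to make a continuous string decay arbitrarily fast (see also [7]). Placing all exponents with one damper goes back to Foster's synthesis [8] and Veselić's inverse problem [9]. Related scaling questions have been studied for vehicle platoons, where size-independent behavior has been obtained with nonreciprocal gains [10] and with heterogeneous controllers [11]. Those studies concern open chains, whose nodes are not equivalent.

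## 2. GAINS PROPORTIONAL TO NETWORK SIZE

Consider first the symmetric assignment $M=M_0$, $B=(2\omega-\gamma\omega^2)M_0$, which for $\gamma=0$ is the optimal uniform damping of Reference [12]. The zero mode contributes the exponent $-(2\omega-\gamma\omega^2)\le-\omega$. For every other eigenvalue $\lambda$ of $M_0^{-1}L$, the shifted exponent $z=s+\omega$ satisfies

$$
z^2+\gamma(\lambda-\omega^2)z+(1-\gamma\omega)(\lambda-\omega^2)=0 .
$$

The coefficients are nonnegative, so $\operatorname{Re}z\le0$. Conversely, symmetric assignments of a fully symmetric network have a common inertia $m\ge1$, and the two exponents of the mode $\lambda=\omega^2$ have product $\omega^2/m$. Thus

$$
\alpha_{\rm sym}\ge\omega,\quad\text{with equality in fully symmetric networks.} \tag{3}
$$

Consider now a single node, labeled $0$, with very large damping. Let $Q_0$ be $Q$ with the row and column of this node deleted. We have $\det Q=b_0s\det Q_0$ plus a polynomial independent of $b_0$. As $b_0\to\infty$, therefore, $2n-2$ exponents tend to the zeros of $\det Q_0$. The last tends to $-\infty$, because the exponents sum to $-\operatorname{tr}M^{-1}(B+\gamma L)$. It follows that

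$$
\alpha_{\rm opt}\ge\alpha_0:=-\max\{\operatorname{Re}s:\det Q_0(s)=0\}. \tag{4}
$$

We say that the node is *pinned*. Any rate below $\alpha_0$ is achieved with finite $b_0$.

### 2.1. An Upper Limit for All Networks

**Theorem 1.** *Every network satisfies $G\le\cot\frac{\pi}{4(n-1)}<\frac{4n}{\pi}$.*

The proof is a phase count of the kind classically used for stable polynomials. We may assume $\alpha>0$ and, by continuity, that all $b_i>0$. Then $C=B+\gamma L$ is positive definite.

Let $\bar b=\sum b_i/\sum m_i$. Since $\mathbf 1^TQ(-\bar b)\mathbf 1=0$, while $Q(-r)$ is positive definite for large $r$,

$$
\text{there is a real exponent } -r \text{ with } r\ge\bar b. \tag{5}
$$

For $t>0$, let $h_1\le\dots\le h_n$ be the eigenvalues of $t^{-1}C^{-1/2}(L-t^2M)C^{-1/2}$. Then $\det Q(it)=t^n\det C\prod_k(h_k+i)$, and hence

$$
\sum_{k=1}^n\operatorname{arccot}h_k=\frac\pi2+\sum_{j=1}^{2n-1}\arg(it-s_j), \tag{6}
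$$

with $\operatorname{arccot}\in(0,\pi)$ and $\arg\in(-\pi/2,\pi/2)$. Indeed, both sides are continuous arguments of $\det Q(it)$, and both tend to $n\pi$ as $t\to\infty$.

Now set $t=\omega$. Because $M\succeq M_0$, the matrix $L-\omega^2M$ has at least two nonpositive eigenvalues, so $h_2\le0$. The test vector $C^{1/2}\mathbf 1$ gives $h_1\le-\omega/\bar b$. The left side of Equation 6 is thus at least $\pi+\arctan(\omega/\bar b)$.

On the right side, the exponent $-r$ contributes at most $\arctan(\omega/\bar b)$, and any other real exponent contributes at most $\arctan(\omega/\alpha)$. A complex pair $-a\pm i\nu$ contributes

$$
\arg(a^2+\nu^2-\omega^2+2ia\omega)\le2\arctan(\omega/a)\le2\arctan(\omega/\alpha).
$$

Therefore $(2n-2)\arctan(\omega/\alpha)\ge\pi/2$, which with Equation 3 proves the theorem. ∎

### 2.2. A Ring with Size-Independent Rate

The order $n$ is reached in a network whose nodes and links are all equivalent.

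**Theorem 2.** *On the ring with $\gamma=1$ and $n\ge6$,*

$$
\alpha_{\rm sym}=2\sin(\pi/n),\qquad 1\le\alpha_{\rm opt}\le n^{1/(n-1)} .
$$

*In particular, $G=(1+o(1))\,n/2\pi$.*

The value of $\alpha_{\rm sym}$ is given by Equation 3. For the lower bound, pin node $0$ and assign

$$
m_j=1+\frac1j,\qquad b_j=\frac2j,\qquad j=1,\dots,n-1 .
$$

In terms of $z=1+s$, the matrix $Q_0$ is tridiagonal, with off-diagonal entries $-z$ and diagonal entries $q_j=[(j+1)z^2+(j-1)]/j$. Its leading minors satisfy $\Delta_0=1$, $\Delta_1=2z^2$, and $\Delta_j=q_j\Delta_{j-1}-z^2\Delta_{j-2}$. Induction gives $\Delta_j=(j+1)z^{2j}$, so

$$
\det Q_0(s)=n(1+s)^{2n-2}.
$$

Thus $\alpha_0=1$ for every $n$.

For the upper bound, note that the ring has $n$ spanning trees. By the matrix-tree theorem, the derivative of $\det Q$ at $s=0$ is $n\sum b_i$, and hence $\prod_j|s_j|=n\sum b_i/\prod m_i$. Dividing by the exponent in Equation 5 and using $m_i\ge1$ gives

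$$
\alpha^{2n-2}\le n\sum m_i\Big/\prod m_i\le n^2 . \qquad∎
$$

The behavior is also antagonistic in the sense of Reference [1]. Adding inertia to all oscillators equally cannot improve the optimal rate, yet this assignment, which adds inertia unequally, removes the slowdown with network size.

### 2.3. Swing Networks with One Interchangeable Pair

We next turn to the setting of Reference [4], with no velocity coupling and with only the damping tuned.

**Theorem 3.** *For every sufficiently large $n$, there is an $n$-node network with $\gamma=0$ and one interchangeable pair of nodes for which $G>n/4$. This gain is obtained without adding inertia.*

Let $N=n-1$, and let $p_e$ and $p_o$ be the even and odd parts of $(1+s)^{2N}$. The function $p_e/p_o=\coth(2N\operatorname{artanh}s)$ is odd and grows like $s/2N$. It has simple poles at $0$ and $\pm iw_j$, where $w_j=\tan(j\pi/2N)$ for $1\le j<N$, and the residue at a pole $s$ is $(1-s^2)/2N$. Partial fractions give

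$$
Z(s):=\frac{2Ns(1+s)^{2N}}{p_o(s)}=s^2+2Ns+1+\sum_{j=1}^{N-1}\frac{k_js^2}{s^2+w_j^2},\qquad k_j=2(1+w_j^2). \tag{7}
$$

We construct a network in which $Z$ is the dynamic stiffness of a hub, meaning the Schur complement of $Q_0$ onto that node. The hub has inertia $1$ and damping $2N$. For each $j\ne2,3$, we attach an undamped leaf with coupling $k_j$ and inertia $k_j/w_j^2$, which supplies the $j$th term of the sum. With $y=s^2$, it remains to realize

$$
X(y)=1+\frac{k_2y}{y+w_2^2}+\frac{k_3y}{y+w_3^2}.
$$

Join the hub to an undamped junction node by a link of strength $k_*=1+k_2+k_3$. This branch has stiffness $X$ if the junction, with whatever else is attached to it, has stiffness $Y=k_*X/(k_*-X)$. The function $Y$ is a quadratic divided by a linear polynomial, so we can write

$$
Y(y)=m_*y+\kappa_0+\frac{\kappa_1y}{y+\Lambda}.
$$

Set $\delta=\pi/2N$ and $y=\delta^2\eta$. As $N\to\infty$, we have $k_2,k_3\to2$, $w_2/\delta\to2$, and $w_3/\delta\to3$. The coefficients of $Y$ as a function of $\eta$ therefore converge to those of

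$$
\frac{5(5\eta^2+39\eta+36)}{26\eta+144}=\frac{25}{26}\,\eta+\frac54+\frac{625}{676}\,\frac{\eta}{\eta+72/13}. \tag{8}
$$

For large $N$, it follows that $m_*>0$, $\Lambda>0$, and $\kappa_0>\kappa_1>0$.

Give the junction inertia $m_*$ and attach two twins of inertia $m$. Each twin is coupled to the junction with strength $k$ and to the other twin with strength $k'$, where

$$
k=\frac{\kappa_0+\kappa_1}{2},\qquad k+k'=\frac{k^2}{\kappa_1},\qquad m=\frac{k+k'}{\Lambda}.
$$

Here $k'>0$ because $k>\kappa_1$. The network now has $N+1=n$ nodes, and we take the stated inertias as the built-in ones.

If one twin is pinned and the other is undamped, the pair contributes

$$
2k-\frac{k^2}{my+k+k'}=\kappa_0+\frac{\kappa_1y}{y+\Lambda}
$$

to the junction, as required. Hence $\det Q_0$ is $Z$ times a polynomial. It has degree $2N$ and, by Equation 7, a zero of order $2N$ at $-1$. Thus $\alpha_{\rm opt}\ge1$.

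In any symmetric assignment, on the other hand, the antisymmetric motion of the twins decouples from the rest of the network. Its two exponents have product at most $(k+2k')/m$, so Equation 8 gives

$$
\alpha_{\rm sym}^2\le\frac{k+2k'}{m}=\frac{2\kappa_0\Lambda}{\kappa_0+\kappa_1}=\Big(\frac{312}{49}+o(1)\Big)\delta^2 .
$$

Since $\frac{\pi}{2}\sqrt{312/49}<3.97$, we obtain $\alpha_{\rm sym}<4/n$ for large $n$. ∎

Together with Theorem 1, this shows that the supremum of $G$ over $n$-node swing networks lies between $n/4$ and $4n/\pi$ for all large $n$.

## 3. UNBOUNDED GAINS BEYOND A LOCAL OPTIMUM

Consider a string with density $m(x)$ and damping $\beta(x)$ given by

$$
m(x)=(1+\theta x)^2,\qquad \beta(x)=\frac2x+3\theta,\qquad 0<x\le1, \tag{9}
$$

where $\theta\ge0$. A mode with exponent $\sigma$ satisfies $v''=(m\sigma^2+\beta\sigma)v$. The solution vanishing at $x=0$ is $v=xe^{\sigma\tau(x)}$, with $\tau=x+\theta x^2/2$. It never vanishes at $x=1$, so the clamped string has no modes at all. For $\theta=0$, this is the example of References [6,7].

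A network differs from a string in having a highest frequency, near which waves barely move and need not reach the damped region. Below we show that arbitrarily weak inertia grading or velocity coupling overcomes this obstacle. We first show that, in the swing equation, the resulting gains cannot be found by local search.

### 3.1. Local Optimality of Identical Oscillators

In asymmetric networks, uniform critical damping can be improved along curved paths in parameter space [4]. Full symmetry and reciprocity eliminate all such paths.

**Theorem 4.** *In every fully symmetric network with $\gamma=0$, the assignment $M=I$, $B=2\omega I$ is a strict local maximum of $\alpha$.*

Write $M=I+\mu$ and $B=2\omega I+D$, where $\mu\succeq0$ and $D=\operatorname{diag}(d)$. Let $\bar\mu$ and $\bar d$ be the means of the diagonal entries, and set $\epsilon=\|\mu\|+\|D\|$ and $\mathcal E=\epsilon\|\mu\|+\epsilon^3$. Assuming that $\epsilon$ is small and $\alpha\ge\omega$, we show that $\epsilon=0$.

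Let $P$ be the projector onto the eigenspace of $L$ for $\omega^2$, and let $p$ be its rank. By symmetry $P$ has constant diagonal, so $\operatorname{tr}PD=p\bar d$. The unperturbed resolvent

$$
R(s)=\big[(s+\omega)^2+L-\omega^2\big]^{-1}
$$

is even in $s+\omega$ and has principal part $P/(s+\omega)^2$ at $-\omega$.

A small fixed circle around $-\omega$ encloses $2p$ exponents. The argument principle and an integration by parts give

$$
\sum_{\rm enclosed}\frac1{s_j}=-\frac{2p}{\omega}+\frac1{2\pi i}\oint\frac{\log\det[I+R(sD+s^2\mu)]}{s^2}\,ds .
$$

The integrand is $s^{-1}\operatorname{tr}RD+\operatorname{tr}R\mu-\frac12\operatorname{tr}[(RD)^2]+O(\mathcal E)$. The second and third terms are even in $s+\omega$ and have no residue. The sum therefore equals $-2p/\omega-p\bar d/\omega^2+O(\mathcal E)$. Since $\operatorname{Re}s_j\le-\omega$ implies $\operatorname{Re}(1/s_j)\ge-1/\omega$, we find

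$$
\bar d\le O(\mathcal E). \tag{10}
$$

Next consider the simple exponent $-r$ near $-2\omega$. It is determined by the condition that $-r(r-2\omega)$ be the lowest eigenvalue of $L-rD+r^2\mu$. Second-order perturbation theory yields

$$
r=2\omega+\bar d-2\omega\bar\mu+2\omega S+O(\mathcal E),\qquad S=\tfrac1n\,d^TL^+d,
$$

where $L^+$ is the pseudoinverse. The negatives of all exponents sum to $\operatorname{tr}M^{-1}B=2n\omega+n(\bar d-2\omega\bar\mu)+O(\mathcal E)$. Each of the $2n-2$ exponents other than $-r$ has real part at most $-\omega$, so

$$
(n-1)(\bar d-2\omega\bar\mu)-2\omega S\ge-O(\mathcal E). \tag{11}
$$

Because $\bar\mu$ and $S$ are nonnegative, Equations 10 and 11 imply $|\bar d|+\bar\mu+S=O(\mathcal E)$. Moreover, $\|\mu\|\le n\bar\mu$ and $\|D\|^2=O(S+\bar d^2)$. Hence

$$
\|\mu\|+\|D\|^2=O(\mathcal E)=O\big(\epsilon\,(\|\mu\|+\|D\|^2)\big),
$$

which for small $\epsilon$ forces $\mu=D=0$. ∎

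### 3.2. Unbounded Gain in the Swing Ring

**Theorem 5.** *On the ring with $\gamma=0$, we have $G\to\infty$ as $n\to\infty$. This remains true if all inertias are confined to $[1,(1+\theta)^2]$, for any fixed $\theta>0$.*

Pin node $0$. For $1\le j<n$, let $x_j=j/n$, and use Equation 9 to set $m_j=m(x_j)$, $\beta_j=\beta(x_j)$, and $b_j=\beta_j/n$. Since $\omega<2\pi/n$, it suffices to prove that $n\alpha_0\to\infty$.

Each zero $s$ of $\det Q_0$ has a nonzero vector $u$ with $u_0=u_n=0$ and

$$
u_{j+1}-2u_j+u_{j-1}=(m_js^2+b_js)u_j . \tag{12}
$$

Multiplying by $\bar u_j$ and summing gives

$$
s^2\sum m_j|u_j|^2+s\sum b_j|u_j|^2+\sum|u_{j+1}-u_j|^2=0, \tag{13}
$$

so $\operatorname{Re}s<0$. If the claim fails, then along a sequence of $n$ there are zeros $s=(-a+i\nu)/n$ with $a>0$ bounded and $\nu\ge0$. We may assume that $\nu$ is either bounded or tends to infinity.

*Bounded $\nu$.* Put $\sigma=ns$, normalize $u_1=1$, and let $y_j=u_j/j$. Summing Equation 12 twice gives

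$$
y_j=1+\frac1n\sum_{i=1}^{j-1}\Big(1-\frac ij\Big)h(x_i)y_i,\qquad h(x)=\sigma^2xm(x)+\sigma(2+3\theta x).
$$

The string solution shows that $e^{\sigma\tau(x)}=1+\int_0^x(1-\xi/x)h(\xi)e^{\sigma\tau(\xi)}d\xi$. These integrands are uniformly bounded and have uniformly bounded variation, so their Riemann sums have error $O(1/n)$. The discrete Gronwall inequality gives $y_n=e^{\sigma\tau(1)}+O(1/n)$, contradicting $u_n=0$.

*Diverging $\nu$.* Here we follow the limiting distribution of the mode, in the spirit of the defect measures used for damped waves [13]. Normalize $\sum|u_j|^2=1$ and put $\Omega=\nu/n$. The real quadratic in Equation 13 has roots $s$ and $\bar s$, and thus

$$
\sum\beta_j|u_j|^2=2a\sum m_j|u_j|^2=O(1),\qquad \sum|u_{j+1}-u_j|^2=|s|^2\sum m_j|u_j|^2=O(\Omega^2). \tag{14}
$$

In particular, $\Omega\le|s|\le2$. Along a subsequence, $a\to a_*$, $\Omega\to\Omega_*$, and $\sum|u_j|^2\delta_{x_j}$ converges weakly to a probability measure $\rho$ on $[0,1]$. By Equation 14,

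$$
\rho(\{0\})=0,\qquad\int\beta\,d\rho<\infty. \tag{15}
$$

Write $m_js^2+b_js=-\Omega^2\tilde m_j+i\Omega g_j/n$, where

$$
\tilde m_j=m_j+a(\beta_j-am_j)/\nu^2,\qquad g_j=\beta_j-2am_j .
$$

Away from $x=0$, these profiles converge in $C^1$ to $m$ and to $g=\beta-2a_*m$, respectively. With $T_j=\operatorname{Re}(\bar u_ju_{j+1})$, define the flux and the energy by

$$
F_j=\frac n\Omega\operatorname{Im}(\bar u_ju_{j+1}),\qquad E_j=n\Big(\frac{|u_{j+1}-u_j|^2}{\Omega^2}+\tilde m_jT_j\Big).
$$

Multiplying Equation 12 by $\bar u_j$ and by $\bar u_{j+1}-\bar u_{j-1}$, and taking imaginary and real parts respectively, gives the exact identities

$$
F_j-F_{j-1}=g_j|u_j|^2,\qquad E_j-E_{j-1}=n(\tilde m_j-\tilde m_{j-1})T_{j-1}+\frac{g_j}{n}(F_j+F_{j-1}). \tag{16}
$$

At the far end, $F_{n-1}=0$ and $E_{n-1}\ge0$.

To pass to the limit, multiply Equation 12 by $\varphi(x_j)\bar u_j$, where $\varphi\in C^1[0,1]$ vanishes near $0$. Summing by parts and using Equation 14 gives

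$$
\Omega^{-2}\sum\varphi(x_j)|u_{j+1}-u_j|^2=\sum\varphi(x_j)\tilde m_j|u_j|^2+O(1/\nu)\to\int\varphi m\,d\rho .
$$

Define $V=m(1-\Omega_*^2m/4)$. The inequality $|u_{j+1}-u_j|^2\le2|u_j|^2+2|u_{j+1}|^2$ now shows that $\rho$ is carried by $\{V\ge0\}$. Also, since $2T_j=|u_j|^2+|u_{j+1}|^2-|u_{j+1}-u_j|^2$, we have on $(0,1]$

$$
\sum T_j\delta_{x_j}\to(1-\Omega_*^2m/2)\rho,\qquad \frac1n\sum E_j\delta_{x_j}\to2V\rho .
$$

By Equation 16, $F_j$ and $E_j$ have bounded variation away from $x=0$, uniformly in $n$. The local averages of $E_j$ are bounded, so $E_{n-1}$ is bounded and we may assume $E_{n-1}\to e\ge0$. Summing Equation 16 from the far end, and using $V'=m'(1-\Omega_*^2m/2)$, we see that $F_j$ and $E_j$ converge almost everywhere and locally boundedly to

$$
F(x)=-\int_{(x,1]}g\,d\rho,\qquad E(x)=e-\int_{(x,1]}V'\,d\rho-2\int_x^1gF\,d\xi . \tag{17}
$$

Consequently, $E\,dx=2V\,d\rho$ as measures on $(0,1]$.

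Because $m$ is strictly increasing, there is $x_*\in(0,1]$ such that $V>0$ on $(0,x_*)$ and $\rho$ is carried by $(0,x_*]$. Either $V(x_*)=0$ and $V'(x_*)<0$, or $x_*=1$ and $V(1)>0$. In both cases, $V^{-1/2}$ is integrable near $x_*$.

On $(0,x_*)$, put $W=E/(2\sqrt V)$. Then $d\rho=W\,dx/\sqrt V$, and Equation 17 becomes

$$
W'=gF/\sqrt V,\qquad F'=gW/\sqrt V. \tag{18}
$$

In particular, $W$ has a finite limit $W_*$ at $x_*$.

The measure $\rho$ has no atom at $x_*$. If $V(x_*)>0$, this follows from $E\,dx=2V\,d\rho$. If $V(x_*)=0$, then $E=2\sqrt V\,W$ tends to zero at $x_*$, whereas Equation 17 gives the limit $e+|V'(x_*)|\,\rho(\{x_*\})$. Both terms are nonnegative, so both vanish.

It follows that $F$ tends to zero at $x_*$, and Equation 18 integrates to

$$
W(x)=W_*\cosh\int_x^{x_*}\frac{g}{\sqrt V}\,d\xi .
$$

Since $\rho$ has mass one, $W_*>0$. But then

$$
\int\beta\,d\rho\ge W_*\int_0^{x_*}\frac{\beta}{\sqrt V}\,dx=\infty,
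$$

because $\beta\ge2/x$ and $V$ is bounded. This contradicts Equation 15. ∎

### 3.3. Unbounded Gain from Damping Alone

With any amount of velocity coupling, the oscillators need to differ only in their damping.

**Theorem 6.** *Fix $\gamma>0$. On the ring, for all sufficiently large $n$, a gain of at least $(\ln n)/10\pi$ is obtained with all inertias equal to $1$.*

Pin node $0$ and set $b_j=2/j$. Let $A=(\ln n)/5n$, and suppose that $\det Q_0(s)=0$ with $\operatorname{Re}s\ge-A$. A unit null vector gives $s^2+(b+\gamma\ell)s+\ell=0$ for some $b,\ell>0$. Either $s$ is real and $|s|\le A$, or $|s|^2=\ell\le2A/\gamma$. In both cases, $|s|=O(\sqrt A)$.

Put $c=1+\gamma s$ and, using the branches analytic at $s=0$, define

$$
\ln z=2\operatorname{arsinh}\frac{s}{2\sqrt c}=s-\frac{\gamma s^2}2+O(s^3),\qquad \varepsilon=1-\frac{2}{\sqrt{4c+s^2}}=O(\sqrt A).
$$

The equations for the null vector, normalized by $u_0=0$ and $u_1=1$, become

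$$
u_{j+1}+u_{j-1}=\Big[z+z^{-1}+\frac{(1-\varepsilon)(z-z^{-1})}{j}\Big]u_j .
$$

This is a recurrence of Pollaczek type. Extended to all $j\ge1$, it has a generating function $U=\sum u_jt^{j-1}$ that satisfies $[(1-zt)(1-t/z)U]'=(1-\varepsilon)(z-z^{-1})U$. Hence $U=(1-t/z)^{-\varepsilon}(1-zt)^{\varepsilon-2}$, and

$$
u_n=z^{n-1}\sum_{k=0}^{n-1}\frac{(\varepsilon)_k}{k!}\,\frac{(2-\varepsilon)_{n-1-k}}{(n-1-k)!}\,z^{-2k}, \tag{19}
$$

where $(\cdot)_k$ is the rising factorial.

Because $|\varepsilon|\ln n\to0$, we have, uniformly for $0\le l<n$ and $1\le k<n$,

$$
\Big|\frac{(2-\varepsilon)_l}{l!}\Big|=(1+o(1))(l+1),\qquad \Big|\frac{(\varepsilon)_k}{k!}\Big|=(1+o(1))\frac{|\varepsilon|}{k}.
$$

Furthermore, $\ln|z|\ge-A-O(A^{3/2})$, so $|z|^{-2k}=O(n^{2/5})$. Relative to the term $k=0$, the remaining terms in Equation 19 sum to

$$
O(|\varepsilon|\,n^{2/5}\ln n)=O(n^{-1/10}\ln^{3/2}n)\to0 .
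$$

Thus $u_n\ne0$ for large $n$, a contradiction. We conclude that $\alpha_0>A$, and the theorem follows from $\omega<2\pi/n$. ∎

## 4. OUTLOOK

How much can be gained by breaking symmetry? For reciprocally coupled second-order oscillators, the answer is a factor proportional to the number of nodes, and no more. Directed links are not needed, nor is there any need for a structural asymmetry to compensate. Theorems 4 and 5 also caution against relying on local optimization: on large swing rings, identical oscillators outperform every nearby assignment while falling short of the optimum by an arbitrarily large factor.

These conclusions concern the asymptotic rate. Our constructions use one very strongly damped node, and those of Theorems 2 and 3 merge almost all exponents, which makes them sensitive to parameter errors. We have not bounded transients or shown that the gains survive a fixed level of parameter uncertainty.

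Three questions remain. The first is the optimal constant for swing networks, which lies between $1/4$ and $4/\pi$. The second is the true growth of the gain in Theorems 5 and 6. The third is whether damping alone can yield any gain in a fully symmetric swing network. Theorem 4 excludes this locally, while Theorems 5 and 6 show that, on large rings, it cannot be excluded globally once a little extra inertia or velocity coupling is available.
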